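\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}

\title{Critical Extinction and Complete Convergence\\ for the Renewal Contact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the renewal contact process on $\Z^d$, each vertex recovers at the epochs of its own renewal process with interarrival distribution $\mu$. We prove, in every dimension, that the critical process dies out, that the survival probability is continuous in the infection rate, and that the infection spreads at linear speed whenever it survives. We assume that $\mu$ has a finite moment of some order greater than $d+2$, and that it is either non-degenerate arithmetic or bounded below by a multiple of Lebesgue measure on some interval. In the second case we also prove the complete convergence theorem for every infection rate. The model has neither the Markov property nor, in general, positive correlations. In place of the FKG inequality we use a multiscale argument that turns an arbitrarily small probability of branching into a ballistic drift.
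\end{abstract}

\section{Introduction}

Harris's contact process \cite{Harris74,Harris78} describes an infection that passes between neighboring vertices of $\Z^d$ at rate $\lambda$ and is cured at rate $1$. Much of what is known about its phase transition rests on the theorem of Bezuidenhout and Grimmett \cite{BG}, which says that survival can always be detected in a finite space-time box. It follows that the critical process dies out, and that linear growth and complete convergence hold throughout the supercritical phase; see \cite{Liggett}.

Fontes, Marchetti, Mountford and Vares \cite{FMMV} replaced the Poisson recovery clocks by independent renewal processes with a common interarrival distribution $\mu$, keeping Poisson transmissions. The result is the \emph{renewal contact process}. Let $\xi^A_t$ be the set of vertices infected at time $t$ when $A$ is infected initially, and put
\[
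\theta(\lambda):=\PP\bigl(\xi_t^{\{0\}}\ne\emptyset\text{ for all }t\bigr),\qquad
\lambda_c(\mu):=\inf\{\lambda:\theta(\lambda)>0\}.
\]

Work on this model has concentrated on whether a phase transition exists. Heavy tails give $\lambda_c=0$ \cite{FMMV}, while a moment slightly above the first gives $\lambda_c>0$ \cite{FMV,FMUV}. Finiteness of $\lambda_c$ in $d\ge2$ is discussed in \cite{HUVV,FMUV}. In $d=1$ it was proved by Santos and Vares \cite{SV} for continuous laws of bounded support and for laws with decreasing hazard rate, and by de Carvalho and de Lima \cite{CL} for a class containing all non-atomic and all non-degenerate arithmetic laws. These comparisons with oriented percolation need $\lambda$ to be large, and give no information near $\lambda_c$. A complete convergence theorem is proved in \cite{FMUV} for certain laws of infinite mean, for which $\lambda_c=0$ and the limit on survival is the fully infected state.

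The argument of \cite{BG} has been adapted to contact processes in monotone Markovian backgrounds \cite{SW,Remenik,SS}. Apart from special laws that can be realized by such a background, we know of no corresponding result for renewal recoveries. There are two obstacles. First, the argument uses the FKG inequality to choose the direction in which the infection leaves a box. This inequality holds when the hazard rate is decreasing \cite{FMV}, but it fails already for a uniform interarrival law. The same difficulty is pointed out in \cite{MMS} for the contact process with stirring. Second, the argument restarts the process at random space-time points. Here the ages of the clocks around such a point are biased by the past, there is in general no worst configuration of ages, and the bias may decay only polynomially.

In this paper we overcome both obstacles and obtain critical extinction, linear spread and complete convergence in all dimensions, under a moment condition and a mild regularity condition on $\mu$.

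We first define \emph{seeds}: infected boxes from which a subprocess can be restarted exactly, independently of the past. Following a chain of seeds gives a symmetric random walk. Suppose the infection spreads no faster than this walk. Then, before it travels a distance $k$ times the present scale, it has order $k^2$ opportunities to split into two separated seeds. Each such pair moves $k$ times farther apart with probability of order $1/k$. So the probability of splitting grows from each scale to the next, until it reaches a fixed positive level. If instead the infection outruns the walk, it has already split. In both cases we may choose between two distant seeds, and this choice produces a drift in any desired direction.

Several ingredients are borrowed. Seeds and steering come from \cite{BG}. The regeneration of a single clock is the splitting construction of \cite{AN,Nummelin}, and regeneration inside a space-time cone is familiar from random walks in mixing environments \cite{CZ}. Long interarrival times are controlled by an estimate of greedy lattice animal type \cite{CGGK,Martin,GM}, which we combine with a contour argument as in \cite{Durrett,CL}.

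Section~\ref{sec:main} contains the statements and some examples. Section~\ref{sec:cuts} builds the clocks from independent pieces, and Section~\ref{sec:seeds} introduces seeds. The multiscale argument is in Section~\ref{sec:branch} and the percolation comparison in Section~\ref{sec:perc}. The theorems are proved in Section~\ref{sec:proofs}, and a counting estimate used twice is proved in Appendix~\ref{sec:app}.

\section{Main results}\label{sec:main}

Let $S_k$ be the sum of $k$ independent variables with law $\mu$. Each vertex carries an independent copy of $\{S_k:k\ge1\}$, its \emph{marks}. Each ordered pair of neighbors carries an independent Poisson process of \emph{arrows} of rate $\lambda$. An \emph{infection path} is a c\`adl\`ag path that moves forward in time, jumps only along arrows and meets no mark. Then $\xi^A_t$ is the set of endpoints at time $t$ of the infection paths started in $A$ at time $0$. We write $|\cdot|$ for the supremum norm and $\Lambda_r:=\{x\in\Z^d:|x|\le r\}$.

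Throughout, $d\ge1$ and $\mu$ is a probability measure on $(0,\infty)$ satisfying the following.
\begin{itemize}
\item[(H1)] $\int x^p\,\mu(dx)<\infty$ for some $p>d+2$.
\item[(H2)] Either (a) $\mu$ is arithmetic and non-degenerate, or (b) on some interval of positive length, $\mu$ dominates a positive multiple of Lebesgue measure.
\end{itemize}

\begin{theorem}\label{thm:crit}
The function $\theta$ is continuous on $[0,\infty)$. In particular, if $\lambda_c(\mu)<\infty$, then the critical renewal contact process dies out almost surely.
\end{theorem}

Under our hypotheses $\lambda_c>0$ by \cite{FMUV}. By \cite{CL}, $\lambda_c<\infty$ in every dimension if $\mu$ is arithmetic or non-atomic. The next result shows that there is no phase of survival with sublinear spread.

\begin{theorem}\label{thm:spread}
Let $\lambda>\lambda_c(\mu)$, let $A$ be finite, and let $\delta>0$. There are $c>0$ and $L<\infty$ such that
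\[
\limsup_{t\to\infty}\ \sup_{|y|\le ct}\ \PP\bigl(\xi^A\text{ survives},\ \xi^A_t\cap(y+\Lambda_L)=\emptyset\bigr)\le\delta .
\]
\end{theorem}

\begin{theorem}\label{thm:cc}
Assume case {\rm(b)} of {\rm(H2)}. For every $\lambda>0$ there is a probability measure $\bar\nu_\lambda$ on subsets of $\Z^d$ such that, for every $A\subseteq\Z^d$, the law of $\xi^A_t$ converges weakly as $t\to\infty$ to
\[
\PP(\xi^A\text{ dies out})\,\delta_\emptyset+\PP(\xi^A\text{ survives})\,\bar\nu_\lambda .
\]
Moreover, $\bar\nu_\lambda\ne\delta_\emptyset$ if and only if $\lambda>\lambda_c(\mu)$.
\end{theorem}

\begin{example}[Classical laws]
All three theorems apply, with $0<\lambda_c<\infty$, to the uniform, gamma, Weibull and log-normal laws, and to Pareto laws of index greater than $d+2$. For the uniform law on $[1,2]$, the events that a given vertex has a mark in $(1,3/2)$ and in $(3/2,2)$ are increasing, disjoint, and of probability $1/2$. So the marks are not positively associated.
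\end{example}

\begin{example}[Arithmetic laws]
Theorems~\ref{thm:crit} and~\ref{thm:spread} apply to every non-degenerate arithmetic law of bounded support, such as $\frac12(\delta_1+\delta_2)$.
\end{example}

We do not treat tails that are light enough for $\lambda_c>0$ but violate (H1), nor non-arithmetic singular laws.

\section{Cut times for the renewal processes}\label{sec:cuts}

The aim of this section is to express the marks through independent variables indexed by space-time. A \emph{piece} is a pair $(\ell,\Pi)$, where $\ell\ge1$ is an integer, its length, and $\Pi$ is a finite subset of $(0,\ell)$. When placed at the integer $s$, it carries the marks $s+\Pi$, \emph{ends} at $s+\ell$, and \emph{covers} the times in $(s,s+\ell)$.

\begin{lemma}[Splitting]\label{lem:split}
After a rescaling of time, there are $a\in[0,1)$ and random pieces $\omega^*=(\ell^*,\Pi^*)$ and $\omega=(\ell,\Pi)$ with
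\[
\EE(\ell^*)^p+\EE\ell^p<\infty,\qquad \PP(\ell=1)>0,\qquad \Pi\cap\Z=\emptyset\ \text{ a.s.},
\]
and the following property. If $\omega^*$ is placed at $0$ and is followed by independent copies of $\omega$ laid end to end, the marks have the law of $\{a+S_k:k\ge1\}$. In case {\rm(b)}, $a=0$.
\end{lemma}

\begin{proof}
In case (a), rescale so that $\mu(\{1\})>0$. Then $\mu$ is carried by $q^{-1}\Z$ for some integer $q$. Put $a=1-1/(2q)$, and call an integer $s$ a regeneration time if $s-1/(2q)=a+S_k$ for some $k\ge0$.

In case (b), rescale so that $\mu\ge c\,\mathrm{Leb}$ on $[1-h,1+h]$, where $h<1$. Whenever an epoch falls in $(s,s+h)$ with $s\in\Z$, toss a coin with success probability $ch$. On success, call $s+1$ a regeneration time and draw the next epoch uniformly from $(s+1,s+1+h)$. On failure, draw the next interarrival time from the normalized remainder of $\mu$. Each interarrival time still has law $\mu$.

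In both cases the regeneration times divide the marks into independent pieces. All but the first have the same law, avoid $\Z$, and have length $1$ with positive probability. The number $N$ of interarrival times used up to the next regeneration has an exponential tail. In case (a) it is a return time of a random walk on a finite group. In case (b), some convolution power of $\mu$ dominates a multiple of Lebesgue measure on an interval of length $1$. Finally, $\{N\ge i\}$ is independent of the $i$-th interarrival time $X_i$, so
$\|\sum_{i\le N}X_i\|_p\le\|X_1\|_p\sum_i\PP(N\ge i)^{1/p}<\infty$.
\end{proof}

From now on we use this time scale and start the process at time $a$. Take independent copies $\omega^*_y$ of $\omega^*$ and $\omega_{y,s}=(\ell_{y,s},\Pi_{y,s})$ of $\omega$, for $y\in\Z^d$ and $s\in\Z$, with $\omega_{y,s}$ placed at $s$. For $t\in\Z$, let $\cR_y^t$ consist of the marks of $\omega_{y,t}$, those of the piece placed where it ends, and so on. The marks of the renewal contact process are $\cR_y:=\Pi_y^*\cup\cR_y^{\ell_y^*}$. Let $\cF_t$ be generated by the $\omega_y^*$, the pieces placed before $t$, and the arrows before $t$.

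An integer $c\ge t$ is a \emph{$t$-cut} at $y$ if no $\omega_{y,s}$ with $s\ge t$ covers it. In that case the sets $\cR_y^s$, $t\le s\le c$, all agree on $[c,\infty)$. An integer covered by no $\omega_{y,s}$ at all is a \emph{cut} at $y$.

\begin{lemma}[Cuts are frequent]\label{lem:cuts}
The probability that there is no cut at $y$ in $[s,s+k]$ is at most $Ck^{-d-1}$ for $k\ge1$.
\end{lemma}

\begin{proof}
Let $j=\lceil k^{(d+2)/p}\rceil$. The expected number of pieces longer than $j$ that cover a point of $[s,s+k]$ is at most $\EE[\ell+k+1;\ell>j]\le Ck^{-d-1}$. If there is no such piece, an integer $c\in[s,s+k]$ is a cut as soon as $\ell_{y,c-i}\le i$ for $1\le i\le j$. This has probability at least $\prod_{i\ge1}\PP(\ell\le i)>0$. Candidates spaced $j$ apart are independent, and their number grows as a positive power of $k$.
\end{proof}

Since cuts occur arbitrarily far in the past, $\cR_y^t$ stabilizes on bounded sets as $t\to-\infty$. Call the limit $\cR_y^{\st}$. Let $c_y^*$ be the first cut at $y$ in $[\ell_y^*,\infty)$. By Borel--Cantelli with thresholds $|y|^\gamma$, where $d/(d+1)<\gamma<1$,
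\begin{equation}\label{eq:agree}
c_y^*=o(|y|)\ \text{ a.s.},\qquad\text{and }\cR_y,\ \cR_y^0,\ \cR_y^{\st}\text{ agree on }[c_y^*,\infty).
\end{equation}
In case (b), the renewal theorem and \eqref{eq:agree} identify $\cR_y^{\st}$ as the stationary renewal process. Its law is invariant under translations and reflections of time.

Fix $\lambda>0$ and put $v:=\lceil 2de^2\lambda\rceil$. For a given starting point and $k\ge vt$,
\begin{equation}\label{eq:speed}
\PP(\text{some chain of arrows makes $k$ jumps within time }t)\le\frac{(2d\lambda t)^k}{k!}\le e^{-k}.
\end{equation}

\begin{lemma}[The initial delays do not matter]\label{lem:equiv}
Suppose that, in one of the environments $\cR,\cR^0,\cR^{\st}$, the infection from a finite set survives with positive probability. Then in each of them the infection from the origin survives with positive probability.
\end{lemma}

\begin{proof}
By \eqref{eq:agree} and \eqref{eq:speed}, an infinite path in one environment is eventually a path in the other two. So in each environment some fixed point $(x,t)$, with $t\ge1$, starts an infinite path with positive probability. Given the marks, this event depends only on the arrows after $t$. It suffices to connect the origin to $(x,t)$ with positive conditional probability.

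No fixed $s>0$ is almost surely one of the $S_k$. Otherwise there would be a smallest such $s$, since the renewal measure is locally finite, and conditioning on $S_1$ would give $S_1=s$ a.s. Likewise no fixed time is almost surely in $\cR_y^0$, which is a shifted copy of $\{S_k\}$ in case (a) and has a uniform first mark in case (b). The same follows for $\cR_y^{\st}$ by conditioning on an earlier cut.

Hence, almost surely, at each of the finitely many marks of the origin before $t$, some other vertex is unmarked. The infection can move to that vertex just before the mark, return just after it, and finally move to $x$ just before $t$. This requires only finitely many arrows in prescribed time intervals.
\end{proof}

\section{Regenerative seeds}\label{sec:seeds}

In Sections~\ref{sec:seeds}--\ref{sec:perc} we assume $\theta(\lambda)>0$. Given integers $1\le m\le n$, set
\[
\phi(y):=\bigl\lceil (|y|-n)_+/(2v)\bigr\rceil .
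\]
Let $z=(x,t)\in\Z^d\times\Z$. We say that $z$ is \emph{clean at $y$ since $t_0$} if every $\omega_{y,s}$ with $t_0\le s<t$ ends by time $t+\phi(y-x)$. It is \emph{clean since $t_0$} if this holds at every $y$. The point $z$ is clean since $-\infty$ with probability $\prod_y\prod_{i\ge1}\PP(\ell\le i+\phi(y))$, which is positive because $p>d+1$ and $\PP(\ell=1)>0$.

Let $c_y(z)$ be the first $t$-cut at $y$ in $[t+\phi(y-x),\infty)$. A \emph{certified path} from $z$ is an infection path in $\cR^t$ that starts in $(x+\Lambda_m)\times\{t\}$ and visits each $y$ only at times $\ge c_y(z)$. Let $\zeta_s^z$ be the set of endpoints of such paths at time $s$. For $z'=(x',t')$ with $t'>t$, we write $z\Rightarrow z'$, and call $z'$ a \emph{seed} of $z$, if
\[
|x'-x|\le2v(t'-t),\qquad x'+\Lambda_m\subseteq\zeta^z_{t'},\qquad z'\text{ is clean since }t .
\]
This event depends only on the pieces placed in $[t,t')$ and the arrows in $(t,t')$. Thus, if $z$ is selected at an $(\cF_t)$-stopping time, its seeds and certified paths are independent of the past. Their law is the translate of a fixed law, which is invariant under all permutations and sign changes of the coordinates.

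For $W\subseteq\Z^d$, we write $z\Rightarrow_Wz'$ for the variant in which the paths must stay in $W$ and cleanliness is required only at the vertices of $W$. It depends only on pieces and arrows inside $W$.

\begin{lemma}[Transitivity]\label{lem:trans}
Suppose that $|x'-x|\le2v(t'-t)$ and that $z'$ is clean at $y$ since $t$. Then $c_y(z')\ge c_y(z)$, and $\cR_y^t$ and $\cR_y^{t'}$ agree on $[c_y(z'),\infty)$. If moreover $|x''-x'|\le2v(t''-t')$ and $z''=(x'',t'')$ is clean at $y$ since $t'$, then $z''$ is clean at $y$ since $t$. Consequently $\Rightarrow$ is transitive, and certified paths can be concatenated at seeds.
\end{lemma}

\begin{proof}
We have $t+\phi(y-x)\le t'+\phi(y-x')\le t''+\phi(y-x'')$. The pieces placed at $y$ during $[t,t')$ end by the middle one of these times. Hence $c_y(z')$ is also a $t$-cut, and all the claims follow.
\end{proof}

Write $o=(0,0)$ and $\cS_t:=\{x:o\Rightarrow(x,t)\}$. Let $\cG$ be the event that
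\begin{itemize}
\item the infection from $\Lambda_m\times\{0\}$ survives in $\cR^0$;
\item every chain of arrows from $\Lambda_m\times\{0\}$ lies in $\Lambda_{n/2+vs}$ at each time $s\ge0$;
\item $c_y(o)\le s$ whenever $s\ge0$ and $|y|\le n/2+vs$.
\end{itemize}
On $\cG$, every infection path in $\cR^0$ from $\Lambda_m\times\{0\}$ is certified.

\begin{lemma}\label{lem:G}
For every $\eps>0$ there are $m\le n$ with $\PP(\cG)\ge1-\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:equiv} and spatial ergodicity, the first condition has probability close to $1$ for large $m$. For fixed $m$, the probability of the second tends to $1$ as $n\to\infty$, by \eqref{eq:speed}. If $|y|\le n$, then $c_y(o)=0$. If $|y|>n$, it suffices to have a cut in $[\phi(y),(|y|-n/2)/v]$, an interval of length at least $|y|/(2v)-1$. By Lemma~\ref{lem:cuts}, the third condition fails with probability at most $C\sum_{|y|>n}|y|^{-d-1}$.
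\end{proof}

We next show that seeds are dense along all infection paths, and can be found simultaneously along any two of them. For an integer $w\ge1$, let $\cH(R,T,w)$ be the event that the following hold for all integers $s\in[0,T]$ and all $y_1,y_2\in\Lambda_R$, not necessarily distinct.
\begin{itemize}
\item[(i)] No chain of arrows from $(y_1,s)$ makes more than $vw$ jumps by time $s+w$.
\item[(ii)] If both $(y_1,s)$ and $(y_2,s)$ start infection paths in $\cR^0$ that reach time $s+w$, then there are an integer $t\in(s,s+w]$ and vertices $x_1,x_2$ such that, for $i=1,2$, the point $(x_i,t)$ is clean since $0$ and all of $(x_i+\Lambda_m)\times\{t\}$ is infected from $(y_i,s)$ in $\cR^0$.
\end{itemize}

\begin{proposition}[Density of seeds]\label{prop:dense}
Let $d+1<p'<p$. There is $C$, depending also on $m$ and $n$, such that for $w\le R\wedge T$,
\[
\PP\bigl(\cH(R,T,w)^c\bigr)\le C\bigl(R^dTw^{-p'}+R^{2d}Te^{-w/C}\bigr).
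\]
\end{proposition}

\begin{proof}
Condition (i) is handled by \eqref{eq:speed}. For (ii), take a large integer $M\ge6n$ and then a small $h\in(0,1)$. We may assume $w\ge M$. The \emph{cell} $u=(i,j)\in\Z^d\times\Z$ is $Q_i\times[Mj,t_j)$, where $Q_i=Mi+[0,M)^d$ and $t_j=M(j+1)$. Call it \emph{sound} if the pieces placed in it satisfy three conditions:
\begin{itemize}
\item all have length at most $M/(12v)$;
\item for some $x_u\in Q_i$ at distance at least $M/3$ from $Q_i^c$, none of them violates the cleanliness of $(x_u,t_j)$;
\item none has a mark in $[t_j-h,t_j]$.
\end{itemize}
Put $r_u=0$ for a sound cell. Otherwise put $r_u=\lceil\ell_{\max}/M\rceil$, where $\ell_{\max}$ is the greatest length of a piece placed in the cell. The $r_u$ are i.i.d. Given any $\delta>0$, we can choose $M$ and $h$ so that $\PP(r_u\ge k)\le\delta k^{-p}$ for all $k\ge1$. This uses $p>d+1$ for the lengths, and spatial ergodicity for the second condition.

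Put $\beta=2v+2$. Say that $u'$ \emph{shadows} $u$ if $r_{u'}\ge1$ and $|u-u'|\le\beta r_{u'}$. Suppose that $u=(i,j)$ is not shadowed, so in particular is sound. We claim that $(x_u,t_j)$ is clean since $-\infty$, and that no piece at a vertex of $Q_i$ has a mark in $[t_j-h,t_j]$. Indeed, an offending piece $\omega_{y,s}$ would belong to another cell $u'$. Its length would be at least $t_j-s+\phi(y-x_u)$ and would exceed $M/(12v)$, so $u'$ would shadow $u$.

Fix $s$ and let $J=\{j:s<t_j\le s+w\}$, so that $|J|\ge w/(2M)$. Consider a path from $(y,s)$ to time $s+w$ with at most $vw$ jumps, and the cells it occupies at the times $t_j-h$, $j\in J$. Suppose more than $|J|/4$ of these cells are shadowed. Choose a shadowing cell for each, and list the distinct ones as $u_1,\dots,u_N$ in order of first use. A cell $u'$ shadows cells on at most $3\beta r_{u'}$ levels, so
\[
S:=\sum_k r_{u_k}\ge \frac{w}{24\beta M}.
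\]
If $u_0$ is the cell of any point within distance $w$ of $(y,s)$, then $\sum_k|u_k-u_{k-1}|\le\Gamma S$, with $\Gamma$ depending only on $v$. We choose $\delta$ for this $\Gamma$ and apply Lemma~\ref{lem:greedy} with $D=d+1$, $q=p$ and $\kappa=p'-d-1$. Summing over a grid of $CR^dT/w^{d+1}$ base points, such a path exists with probability at most $CR^dTw^{-p'}$.

Now condition on all the pieces, and fix $s,y_1,y_2$. For $j\in J$, make an \emph{attempt} if at time $t_j-h$ the infections from $(y_1,s)$ and $(y_2,s)$ each contain a vertex in an unshadowed cell of level $j$. Choose such a cell for each by a fixed rule. The attempt succeeds if the arrows in $(t_j-h,t_j)$ connect every vertex to every other inside each chosen box $Q_i$. Given the past, this has probability at least some $c>0$, and a success yields the conclusion of (ii). If the hypothesis of (ii) holds and the events excluded above do not occur, there are at least $|J|/2$ attempts. The probability that there are this many and all fail is at most $(1-c)^{|J|/2}$. Sum over $s,y_1,y_2$.
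\end{proof}

On $\cG\cap\cH(R,T,w)$, for integers $n\le s\le T$, we obtain:
\begin{equation}\label{eq:restart}
\begin{gathered}
\text{if $y_1,y_2\in\zeta_s^o\cap\Lambda_R$ both have descendants at time $s+w$, then}\\
\text{there are $t\in(s,s+w]$ and $x_1,x_2\in\cS_t$ with $|x_i-y_i|\le vw$.}
\end{gathered}
\end{equation}
The condition $|x_i|\le2vt$ holds because $|x_i|\le n/2+vt$. The same statement applies when $y_1$ and $y_2$ descend from two different points at time $0$, provided both translates of $\cG$ occur. Using $\cH(n+vT,T,T)$, we get in particular, for large $T$,
\begin{equation}\label{eq:window}
\PP(\cS_t\neq\emptyset\text{ for some }T<t\le2T)\ge1-2\eps .
\end{equation}

\section{Branching at large scales}\label{sec:branch}

This section contains the substitute for the FKG inequality. Fix $\sigma>0$ with $d+2+\sigma<(1-\sigma)p$. Parameters are chosen in the following order. First come constants depending only on $d,p,\lambda$. Then $\eps$ is taken small in terms of these constants, and $m,n$ are given by Lemma~\ref{lem:G}. Finally, the integer $T$ is taken large. Define
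\[
\tau_R:=\min\{t:|x|\ge R\text{ for some }x\in\cS_t\},\qquad
\pi_r:=\min\{t:\operatorname{diam}\cS_t\ge r\}.
\]
Let $\rho(T)$ be the largest integer $R\ge0$ with $\PP(\tau_R\le T)\ge1/2$, or $0$ if there is none. Then $\rho$ is non-decreasing and $\rho(T)\le2vT$.

\begin{proposition}[Macroscopic branching]\label{prop:branch}
There is $\eta>0$, depending only on $d,p,\lambda$, such that for every sufficiently small $\eps$ there are arbitrarily large $T$ for which, with $R=3\rho(T)$,
\begin{equation}\label{eq:branch}
\PP(\pi_{\eta R}\le\tau_R\wedge T)\ge\eta .
\end{equation}
\end{proposition}

It is essential that $\eta$ does not depend on $\eps$. In the proof, a \emph{step} is a rule that selects a seed at a stopping time. Ties are broken uniformly at random, which preserves the lattice symmetries. A step may fail, and its displacement is then set to $0$. We iterate steps by restarting from the selected seed. After a failure we continue with independent fictitious copies, so that the increments are i.i.d.

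\begin{lemma}[Repeated trials]\label{lem:repeat}
Let $T$ be large and $N\le1/(8\eps)$. Let $E$ be an event of probability $b$ determined by the pieces and arrows in $[0,T)$. With probability at least $\frac34\cdot\frac{Nb}{1+Nb}$, the translate of $E$ by $z$ occurs for $z=o$ or for some seed $z$ of $o$ with time at most $2(N-1)T$.
\end{lemma}

\begin{proof}
Iterate the step that selects the first seed in $(T,2T]$, and test $E$ at each of the first $N$ starting points. Let $Q$ be the probability that some test succeeds. By \eqref{eq:window}, each test is reached without an earlier success with probability at least $1-2N\eps-Q$. Hence $Q\ge Nb(3/4-Q)$.
\end{proof}

\begin{lemma}[A priori bounds]\label{lem:apriori}
For all large integers $r$ we have $\PP(\pi_{2r}\le3r)>0$. For all large $T$ we have $T\le\rho(T)^{2+\sigma}$.
\end{lemma}

\begin{proof}
Let $t=3r$. By ergodicity, with probability tending to $1$ there are integers $j_1,j_2\in[r,2r]$ such that $(j_1e_1,t)$ and $(-j_2e_1,t)$ are clean since $0$. Intersect this event with $\cG$. For small $h>0$ we find that, with positive probability, these clean points exist, $\zeta^o_{t-h}$ meets $\Lambda:=\Lambda_{n/2+v(t-h)}$, every $y\in\Lambda$ has $c_y(o)\le t-h$, and $\Lambda$ has no marks during $[t-h,t]$. These conditions do not involve the arrows in $(t-h,t)$, which can infect all of $\Lambda\supseteq\Lambda_{2r+m}$. This proves the first claim.

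By \eqref{eq:window}, $\cS_t\ne\emptyset$ infinitely often with probability at least $1-2\eps$. On that event $\pi_{2r}<\infty$ a.s., by the conditional Borel--Cantelli lemma. Thus $\rho:=\rho(T)\ge1$ for large $T$.

Consider the step that stops at the earlier of $\tau_\rho$ and the first seed time after $T$, and selects a seed of maximal norm. It fails if it has not stopped by $2T$, which has probability at most $2\eps$. The first coordinate of its displacement is symmetric, and has modulus at least $\rho$ with probability at least $1/(2d)$. Take $N$ steps. For large $N$, with probability at least $7/8$, at least $N/(4d)$ of these moduli are $\ge\rho$.

We now use Erd\H os's inequality \cite{Erdos}: a sum with independent uniform signs, at least $k$ of whose terms have modulus $\ge\rho$, lies in a given open interval of length $2\rho$ with probability at most $k^{-1/2}$. Conditioning on the moduli, the total displacement has norm at least $c\sqrt N\rho$ with probability at least $3/4$, where $c=c(d)>0$. If $2N\eps\le1/4$, it follows that $\rho(2NT)\ge c\sqrt N\rho(T)$. Fix $N$ with $(c\sqrt N)^{2+\sigma/2}\ge2N$ and iterate. Monotonicity of $\rho$ gives the second claim.
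\end{proof}

For $R\in\{\rho(T),3\rho(T)\}$, put $w=\lceil R^{1-\sigma}\rceil$ and $\cH=\cH(20R,2T,w)$. By Lemma~\ref{lem:apriori}, Proposition~\ref{prop:dense} and the choice of $\sigma$, we have $\PP(\cH)\ge1-\eps$ for large $T$. Note also that $w=o(R)$ and $w=o(T)$.

\begin{lemma}[Confinement]\label{lem:confine}
For large $T$, on $\cG\cap\cH$, all certified paths from $o$ stay in $\Lambda_{2R}$ up to time $\tau_R\wedge2T$.
\end{lemma}

\begin{proof}
Suppose $s\le2T$ is the first integer at which $\zeta^o_s$ has a point outside $\Lambda_{R+2vw}$. On $\cG$ we have $s-w\ge n$. An ancestor $y$ of that point at time $s-w$ lies in $\Lambda_{R+2vw}$, and $|y|>R+vw$ by (i). Then \eqref{eq:restart} gives $\tau_R\le s$. So the process lies in $\Lambda_{R+2vw}$ at all integer times before $\tau_R\wedge2T$. By (i), it stays in $\Lambda_{R+3vw}$ up to that time.
\end{proof}

With $R=3\rho(T)$, the \emph{neutral step} stops at
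\begin{equation}\label{eq:neutral}
\tau:=\tau_R\wedge\min\{t>T:\cS_t\ne\emptyset\}
\end{equation}
and selects a uniform element of $\cS_\tau$. It succeeds if $\tau\le2T$ and all certified paths stay in $\Lambda_{2R}$ until $\tau$. By Lemma~\ref{lem:confine} and \eqref{eq:restart}, it fails with probability at most $2\eps$. Its displacement is centered and has norm at most $2R$. With probability at least $1/2-2\eps\ge0.4$, it succeeds and lasts longer than $T$.

\begin{lemma}[Separation]\label{lem:sep}
Let $k\ge20$ be an integer, let $\eps$ be small in terms of $k$ and $d$, let $T$ be large, and put $R=\rho(T)$. If $z_i=(x_i,0)$ and $|x_1-x_2|\ge20R$, then with probability at least $1/k$ there are $t\le500dk^2T$ and $x_1',x_2'$ such that $z_i\Rightarrow(x_i',t)$ for $i=1,2$ and $|x_1'-x_2'|\ge kR$.
\end{lemma}

\begin{proof}
We define a \emph{joint step} from two simultaneous points whose windows $W_i=x_i+\Lambda_{3R}$ are disjoint. Stop at the first $t\le2T$ at which there is a pair $(X^1,X^2)\in\Lambda_{2R}^2$ such that
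\[
z_i\Rightarrow_{W_i}(x_i+X^i,t)\ \text{ for }i=1,2,\qquad\text{and}\qquad t>T\ \text{ or }\ |X^1|\vee|X^2|\ge R/2 .
\]
Select such a pair uniformly. If there is no such $t$, the step fails. The two windows carry independent variables. Hence the law of $(X^1,X^2)$ does not depend on $x_1,x_2$, and it is invariant under lattice symmetries applied to each component separately.

To estimate this law, take $x_1=0$ and $x_2=10Re_1$. Work on the intersection of $\cH$ with the two translates of $\cG$, which has probability at least $1-3\eps$. Let $s'$ be the minimum of $T+w$ and the times $\tau_R$ of $z_1$ and $z_2$. The proof of Lemma~\ref{lem:confine} confines both processes to $x_i+\Lambda_{2R}$ until $s'$. At time $s=s'-w\ge n$, choose a point of each process with descendants at time $s'$. If $s'$ is the time $\tau_R$ of $z_i$, choose for that process an ancestor of the distant seed. Then \eqref{eq:restart} gives an admissible pair at a time in $(s,s']$: either $s=T$, or one displacement has norm at least $R-2vw\ge R/2$.

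So the step fails with probability at most $3\eps$. If moreover $z_1$ has $\tau_R\le T$, the step stops by time $T$. Therefore
\[
\PP(|X^1|\vee|X^2|\ge R/2)\ge1/2-3\eps\ge1/3 .
\]
The selected points are seeds for $\Rightarrow$ unless, for some $i$, a piece placed during $[0,2T)$ at some $y\notin W_i$ is longer than $|y-x_i|/(8v)$. This has probability at most $CTR^{d-p}\le\eps$ for large $T$. Thus a joint step produces two seeds with probability at least $1-4\eps$.

Return to the given $x_1,x_2$. Choose a signed coordinate vector $e$ with $(x_1-x_2)\cdot e\ge20R$, and iterate joint steps. The increments $\Delta=(X^1-X^2)\cdot e$ satisfy
\[
\EE\Delta=0,\qquad|\Delta|\le4R,\qquad\EE\Delta^2\ge R^2/(12d).
\]
Let $Y$ be the walk with these increments started at $10R$, and let $\nu$ be its exit time from $(0,kR)$. The distance between the two seeds is at least $Y+10R$, so the windows are disjoint before $\nu$. Optional stopping for $Y$ and $Y^2$ gives
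\[
\frac{10}{k+4}\le\PP(Y_\nu\ge kR)\le\frac{14}{k},\qquad
\EE\nu\le12d\,(k+4)^2\,\frac{14}k\le250dk .
\]
Put $N=250dk^2$, so that $\PP(\nu>N)\le1/k$. The required pair is found within $N$ steps with probability at least $8/k-1/k-4N\eps\ge1/k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
Put $\alpha=1000d$, $K=(1000\alpha)^2$ and $k=20\alpha\sqrt K$. Fix an integer $M\ge60v$ with $MK\ge1000dk^2$.

\smallskip
\emph{Case 1: $\rho(KT)\ge\alpha\sqrt K\rho(T)$ for arbitrarily large $T$.} Put $T'=KT$ and $R'=\rho(T')$, and take $8K$ neutral steps at scale $T$. By Kolmogorov's inequality, the walk leaves $\Lambda_{R'/8}$ with probability at most
\[
d\cdot8K\cdot36\rho(T)^2\cdot64/R'^2\le0.02 .
\]
By Chebyshev's inequality, at least $K$ steps last longer than $T$, except with probability $0.05$. Thus, for small $\eps$, with probability at least $0.9$ there is a certified path from $o$ that stays in $\Lambda_{R'/4}$ until time $T'$.

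With probability at least $1/4$, this path exists, $\tau_{R'}\le T'$, and $\cG\cap\cH$ occurs at scale $(R',T')$. Let $w'=\lceil R'^{1-\sigma}\rceil$. Apply \eqref{eq:restart} at time $\tau_{R'}-w'$ to the position of this path and to an ancestor of the distant seed. We obtain two simultaneous seeds by time $\tau_{R'}$, at distance at least $3R'/4-3vw'\ge R'/2$. So \eqref{eq:branch} holds at $T'$ with $\eta=1/6$.

\smallskip
\emph{Case 2: $\rho(KT)\le\alpha\sqrt K\rho(T)$ for all large $T$.} Define
\[
b(T):=\PP\bigl(\pi_{20\rho(T)}\le MT\bigr).
\]
For large $T$, Lemma~\ref{lem:apriori} with $r=10\rho(T)\le20vT$ gives $b(T)>0$. Lemma~\ref{lem:repeat}, with $N=K/4$ trials of length $MT$, gives
\[
\PP\bigl(\pi_{20\rho(T)}\le MKT/2\bigr)\ge\tfrac38\min\{Nb(T),1\}.
\]
Apply Lemma~\ref{lem:sep} at the stopping time $\pi_{20\rho(T)}$. With conditional probability at least $1/k$, within a further time $MKT/2$ there are two simultaneous seeds at distance at least $k\rho(T)\ge20\rho(KT)$. Since $3N/(8k)\ge2$,
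\[
b(KT)\ge\min\{2b(T),b_*\},\qquad b_*:=\frac3{8k}.
\]
Therefore $b(T)\ge b_*$ for arbitrarily large $T$.

For such a $T$, put $N'=\lceil5/b_*\rceil$, fix $j$ with $K^j\ge2N'M$, and let $T'=K^jT$ and $R=3\rho(T')$. We claim that $\PP(\tau_R\le MT)<b_*/2$. Otherwise, by Lemma~\ref{lem:repeat} with $N'$ trials, with probability greater than $1/2$ there would be two points at distance at least $R$ by time $T'$, each equal to $o$ or a seed of $o$. One of them would have norm greater than $\rho(T')$, contradicting the definition of $\rho(T')$.

So with probability at least $b_*/2$ we have $\pi_{20\rho(T)}\le MT<\tau_R$. Since $20\rho(T)\ge(\alpha\sqrt K)^{-j}R$, we obtain \eqref{eq:branch} at $T'$ with $\eta=\min\{b_*/2,(\alpha\sqrt K)^{-j}\}$.

Taking the smaller of the two values of $\eta$ completes the proof.
\end{proof}

\section{Comparison with oriented percolation}\label{sec:perc}

We first turn branching into a condition on a finite box. Whenever the infection rate is lowered below, $v,m,n$ and $\phi$ are kept fixed.

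\begin{proposition}[Finite-size criterion]\label{prop:finite}
There is $k_1\ge5$, depending only on $d,p,\lambda$, with the following property. For every $\delta>0$ there are $m,n$ and arbitrarily large integers $L$, together with an integer $H\in[L/(3v),L^{2+2\sigma}]$ and a rate $\lambda'<\lambda$, such that at every rate in $[\lambda',\lambda]$,
\[
\PP\Bigl(z\Rightarrow_{\Lambda_{k_1L}}z'\text{ for some }z'\in\bigl((2L+1)e+\Lambda_L\bigr)\times[H,2H)\Bigr)\ge1-\delta
\]
for all $z\in\Lambda_L\times[0,H)$ and all signed coordinate vectors $e$.
\end{proposition}

\begin{proof}
Take $T$ and $R$ satisfying \eqref{eq:branch}. The \emph{drift step} in direction $e$ stops at $\tau'=\tau\wedge\pi_{\eta R}$, with $\tau$ as in \eqref{eq:neutral}, and selects a seed maximizing $x\cdot e$. It succeeds if $\tau'\le2T$ and all certified paths stay in $\Lambda_{2R}$ until $\tau'$. It fails with probability at most $2\eps$.

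Both $\tau'$ and success are invariant under the lattice symmetries. The mean displacement is therefore $g'Re$, where $g'$ does not depend on $e$, and
\[
g'R=\frac12\,\EE\Bigl[\max_{x\in\cS_{\tau'}}x\cdot e-\min_{x\in\cS_{\tau'}}x\cdot e\,;\ \text{success}\Bigr]
\ge\frac{\eta R(\eta-2\eps)}{2d}\ge gR,\qquad g:=\frac{\eta^2}{4d}.
\]

Let $N$ be large, and set $L=\lfloor gNR/(4d)\rfloor$ and $H=2NT$. The bounds on $H$ follow from $R\le6vT$ and Lemma~\ref{lem:apriori}. Given $z=(x,t)$, the required displacement $y=(2L+1)e-x$ has $\|y\|_1\le gNR$. Take $N$ steps, each chosen independently to be a drift step in direction $\operatorname{sgn}(y_i)e_i$ with probability $|y_i|/(g'NR)$, $1\le i\le d$, and a neutral step otherwise. The mean total displacement is $y$, and these steps end before time $2H$. Then take neutral steps, at most $10N$ of them, until the time is at least $H$.

Some step fails with probability at most $22N\eps$. By Chebyshev's inequality, $10N$ neutral steps fail to last a total time $H$ with probability at most $1/N$. Otherwise the final time lies in $[H,2H)$. Each coordinate of the total displacement minus $y$ has second moment at most $44NR^2$. So the target box is missed with probability at most $44dNR^2/L^2\le C/N$, where $C$ depends only on $d$ and $\eta$. All paths used stay in $\Lambda_{L+22NR}\subseteq\Lambda_{k_1L}$, with $k_1$ depending only on $d$ and $\eta$.

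Choose $N$, and then $\eps$, to make the total error at most $\delta/2$. The finitely many events in the statement depend on a bounded space-time box. Their probabilities are therefore continuous in the rate, which gives $\lambda'$.
\end{proof}

\begin{proposition}[Linear spread from a seed]\label{prop:spread}
For every $\delta_1>0$ there are $m,n,L_0,C_0$ and $\lambda'<\lambda$ such that, at every rate in $[\lambda',\lambda]$,
\[
\PP\bigl(\zeta_t^o\cap(y+\Lambda_{L_0})\ne\emptyset\bigr)\ge1-\delta_1\qquad\text{for all }y\in\Z^d\text{ and }t\ge C_0(1+|y|).
\]
In particular, $\zeta^o$ survives with probability at least $1-\delta_1$.
\end{proposition}

\begin{proof}
Use Proposition~\ref{prop:finite} with $\delta$ small and $L$ large. Let $(\gamma_i)_{i\in\Z}$ be a path in $\Z^d$ with $\|\gamma_i-\gamma_{i'}\|_1=|i-i'|$ and $\gamma_0=0$, chosen so that $y\in(2L+1)\gamma_{i_0}+\Lambda_L$ for some $i_0$. Define the \emph{block} $(i,j)$ to be $((2L+1)\gamma_i+\Lambda_L)\times[jH,(j+1)H)$, and put
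\[
W_i=(2L+1)\gamma_i+\Lambda_{k_1L},\qquad W_i^+=W_{i-1}\cup W_i\cup W_{i+1}.
\]
There is $k_2=k_2(d,k_1)$ such that $W_i^+$ and $W_{i'}^+$ are disjoint when $|i-i'|\ge k_2$.

\smallskip
\emph{Closed blocks.} The point $o$ is declared \emph{live}. Any other integer point $(x,s)$ of block $(i,j)$ is live if $|x|\le2vs$, it is clean since $0$ at every vertex of $W_i$, and each point of $(x+\Lambda_m)\times\{s\}$ is reached by a certified path from $o$ that stays in $W_i^+$ during $[jH,s]$. Let $z_{ij}$ be the earliest live point of the block, if there is one, with ties broken by a fixed rule.

Let $F_{ij}$ be the event that $z_{ij}$ exists and that at least one of the blocks $(i\pm1,j+1)$ contains no $z'$ with $z_{ij}\Rightarrow_{W_i}z'$. Since $z_{ij}$ is selected at a stopping time, $\PP(F_{ij}\mid\cF_{jH})\le2\delta$. Given $\cF_{jH}$, the event $F_{ij}$ depends only on the variables in $W_i^+\times[jH,(j+2)H)$. Among any $N$ distinct blocks, at least $N/(2k_2)$ have the same value of $(i\bmod k_2,\,j\bmod2)$. Conditioning level by level gives
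\begin{equation}\label{eq:F}
\PP(F_{ij}\text{ occurs for each of $N$ given blocks})\le(2\delta)^{N/(2k_2)}.
\end{equation}

Call a piece \emph{long} if its length exceeds $L/(4v)$. Put $r_{ij}=\lceil\ell_{\max}/H\rceil$, where $\ell_{\max}$ is the greatest length of a long piece placed in $W_i^+\times[jH,(j+1)H)$, and put $r_{ij}=0$ if there is none. These variables are independent within each residue class of $i$ modulo $k_2$. Since $L/(3v)\le H\le L^{2+2\sigma}$ and $d+2+2\sigma<p$,
\begin{equation}\label{eq:r}
\PP(r_{ij}\ge k)\le CL^{d-p}H\,k^{-p}\le\delta k^{-p}\qquad(k\ge1)
\end{equation}
for large $L$. Call $(i,j)$ \emph{closed} if $F_{ij}$ occurs, or if $r_{ij'}\ge\max\{1,|j-j'|\}$ for some $j'$.

Suppose $(i,j)$ has a live point and is not closed. We claim that both blocks $(i\pm1,j+1)$ have live points. Take $z'=(x',t')$ in one of them with $z_{ij}\Rightarrow_{W_i}z'$. By Lemma~\ref{lem:trans}, the connecting paths extend certified paths from $o$, and $z'$ is clean since $0$ on $W_i$. The remaining vertices of $W_{i\pm1}$ are at distance at least $L$ from $x'$. A violation of cleanliness there would require a long piece covering $t'$, which would make $(i,j)$ closed. So $z'$ is live.

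\smallskip
\emph{Contours.} Let $u=(i,j)$ with $j\ge4$, $|i|\le j/2$ and $i+j$ even. We bound the probability that $u$ cannot be reached from $(0,0)$ by moves $(\pm1,1)$ out of non-closed blocks. In the coordinates $((j+i)/2,(j-i)/2)$, the moves go east and north. The origin and $u$ are opposite corners of a rectangle whose side lengths have ratio between $1/3$ and $3$.

Suppose $u$ is not reached inside this rectangle. Let $\mathcal C$ be the set of blocks reached inside it, and consider the component of $u$ in the complement of $\mathcal C$. By planar duality, its boundary is a self-avoiding dual path from the left or top side to the bottom or right side, with $\mathcal C$ on its right. Each eastward or southward step of this path has a closed block on its right. Let $P\ge1$ be the number of these steps.

If the path runs from left to bottom or from top to right, its net displacement is to the south-east. Its length is then at most $2P$, and one of its endpoints is within distance $P$ of the origin or of $u$. If it joins opposite sides, then $P$ is at least the distance between them, so the rectangle has diameter at most $3P$ and the length is at most $5P$. In every case there are at least $P/2$ closed blocks along a tour of length at most $CP$ starting at the origin or at $u$.

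Each event $F_{ij}$ closes one block, and each $r_{ij}\ge1$ closes at most $3r_{ij}$ blocks, all within distance $r_{ij}$. Consider the $k_2+1$ fields given by $\mathbf 1_{F_{ij}}$ and by the restrictions of $(r_{ij})$ to the residue classes of $i$. For one of them, there is a sequence of distinct blocks with total weight $S\ge\max\{1,P/(6k_2+6)\}$, forming a tour of length at most $\Gamma S$ from the origin or from $u$. Here $\Gamma$ depends only on $k_2$. By \eqref{eq:F}, \eqref{eq:r} and Lemma~\ref{lem:greedy} with $D=2$, this has probability at most $C\delta^{1/(2k_2)}$, where $C$ depends only on $k_2$ and $p$. Choose $\delta$ so that this is at most $\delta_1$.

Finally, given $t\ge C_0(1+|y|)$ with $C_0$ large, choose $j$ with $(j-1)H\le t<jH$ and $i\in\{i_0,i_0+1\}$ with $i+j$ even. Then $|i|\le j/2$. If $(i,j)$ is reached, the construction gives a certified path that stays in $W^+_{i-1}$ or in $W^+_{i+1}$ during $[(j-1)H,jH]$. This proves the proposition with $L_0=(k_1+10)L$.
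\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In this section the environment is $\cR$ or $\cR^{\st}$. Call $z=(x,t)$, with $t\ge1$, an \emph{actual seed} of $\xi^A$ if $x+\Lambda_m\subseteq\xi^A_t$ and, at every $y$, the piece $\omega_y^*$ and all $\omega_{y,s}$ with $s<t$ end by time $t+\phi(y-x)$. This event belongs to $\cF_t$. On it, the environment at $y$ agrees with $\cR^t_y$ from time $c_y(z)$ on. Hence $\zeta^z_s\subseteq\xi^A_s$ for all $s\ge t$.

\begin{lemma}\label{lem:actual}
Let $A$ be finite. Almost surely on survival, $\xi^A$ has an actual seed.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:dense}, \eqref{eq:agree} and \eqref{eq:speed}, the following hold with probability tending to $1$ as $T\to\infty$:
\[
\cH(2vT,T,T),\qquad\xi_T^A\subseteq\Lambda_{2vT},\qquad c^*_y\le\max\{T,|y|/(8v)\}\ \text{ for all }y .
\]
Paths from $\xi_T^A$ then stay in $\Lambda_{3vT}$ during $[T,2T]$, where the environment agrees with $\cR^0$. On survival, (ii) gives a point $(x,t)\in\Lambda_{3vT}\times(T,2T]$ that is clean since $0$ and has $x+\Lambda_m\subseteq\xi_t^A$. The piece $\omega_y^*$ and the pieces placed at $y$ before $0$ end by $c_y^*$, and $c_y^*\le t+\phi(y-x)$ for large $T$.
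\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The function $\theta$ is a decreasing limit of the continuous non-decreasing functions $\lambda\mapsto\PP(\xi_t^{\{0\}}\neq\emptyset)$, so it is right-continuous. It is trivially left-continuous where it vanishes.

Let $\theta(\lambda)>0$, and apply Proposition~\ref{prop:spread} with a small $\delta_1$. By Lemma~\ref{lem:actual}, there is $T$ such that an actual seed appears by time $T$ with probability at least $\theta(\lambda)-\delta_1$. This event is witnessed by finitely many arrows. By thinning, its probability is at least $\theta(\lambda)-2\delta_1$ at all rates $\tilde\lambda<\lambda$ close to $\lambda$. Restarting at the first actual seed gives
\[
\theta(\tilde\lambda)\ge(1-\delta_1)\bigl(\theta(\lambda)-2\delta_1\bigr).
\]
So $\theta$ is left-continuous. As it vanishes at $0$ and below $\lambda_c$, it vanishes at $\lambda_c$.
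\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Apply Proposition~\ref{prop:spread} with $\delta_1=\delta$, and put $c=1/(2C_0)$ and $L=L_0$. By Lemma~\ref{lem:actual}, on survival there is a first actual seed $z=(x,s)$. For large $t$ we have $t-s\ge C_0(1+|y-x|)$ for all $|y|\le ct$. Given the past, $\zeta_t^z\subseteq\xi_t^A$ then meets $y+\Lambda_L$ with probability at least $1-\delta$. Let $t\to\infty$. The same proof applies in the environment $\cR^{\st}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
Let $\bar\xi$ denote the process in $\cR^{\st}$. Write $\theta^A$ and $\bar\theta^B$ for the survival probabilities of $\xi^A$ and $\bar\xi^B$. We prove that, for every finite $B$,
\begin{equation}\label{eq:cc}
\PP(\xi_t^A\cap B\ne\emptyset)\longrightarrow\theta^A\,\bar\theta^B .
\end{equation}
These probabilities determine the law of $\xi^A_t$. So \eqref{eq:cc} gives the theorem, with $\bar\nu_\lambda$ the limit for $A=\Z^d$. The last assertion of the theorem follows from Lemma~\ref{lem:equiv} and Theorem~\ref{thm:crit}.

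Let $\hat\xi_s$ be the set of $x$ such that an infection path joins $(x,t-s)$ to $B\times\{t\}$. Fix $s$ and let $t\to\infty$. By \eqref{eq:speed}, up to an arbitrarily small probability, $\hat\xi_s$ involves only a fixed finite set of vertices. With probability tending to $1$, their marks during $[t-s,t]$ agree with those of $\cR^{\st}$ and of $\cR^{\lceil s\rceil}$. By time reversal, $\hat\xi_s$ therefore converges in law to $\bar\xi_s^B$. It is also asymptotically independent of $\cF_{\lceil s\rceil}$. Hence the event $E=\{\xi^A_s\ne\emptyset,\ \hat\xi_s\ne\emptyset\}$ satisfies
\[
\lim_{s\to\infty}\lim_{t\to\infty}\PP(E)=\theta^A\,\bar\theta^B .
\]
This gives the upper bound in \eqref{eq:cc}. It also settles the case $\theta(\lambda)=0$, in which $\bar\theta^B=0$.

Now let $\theta(\lambda)>0$ and let $A$ be finite. Given $\delta>0$, choose $L$ as in Theorem~\ref{thm:spread} for both $\xi^A$ and $\bar\xi^B$. Choose $h>0$ so that, in $\cR^{\st}$, the box $\Lambda_L$ has a mark in a given interval of length $h$ with probability less than $\delta$. Fix $N$ disjoint translates of $\Lambda_L$. Call one of them \emph{ready} if it meets both $\xi^A_{t-s-h}$ and $\hat\xi_s$, and has no mark during $[t-s-h,t-s]$.

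Take $s$ large and then $t$ large. For each of the $N$ boxes, the probability that $E$ occurs and the box is not ready is at most $5\delta$. By Markov's inequality, the probability that $E$ occurs and fewer than $N/2$ boxes are ready is at most $10\delta$. Readiness does not involve the arrows in $(t-s-h,t-s)$. In each ready box, independently, these arrows connect all pairs of vertices with a probability $c'>0$ depending only on $L,h,\lambda$. Any such connection gives $\xi_t^A\cap B\ne\emptyset$. Thus
\[
\PP\bigl(E,\ \xi_t^A\cap B=\emptyset\bigr)\le10\delta+(1-c')^{N/2}.
\]
Letting $N\to\infty$ and then $\delta\to0$ proves \eqref{eq:cc} for finite $A$.

If $A$ is infinite, the events $\{\xi^{\{x\}}\text{ survives}\}$, $x\in A$, are translates of an event of positive probability in an i.i.d.\ field. Along a sparse sequence in $A$ they are asymptotically uncorrelated, so almost surely one of them occurs. Hence $\theta^{A'}\uparrow1$ as finite sets $A'$ increase to $A$. The lower bound in \eqref{eq:cc} follows by monotonicity in the initial set.
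\end{proof}

\appendix
\section{Tour counting estimates}\label{sec:app}

The following estimate is of the type developed for greedy lattice animals and paths in \cite{CGGK,Martin,GM}. We prove the form used above.

\begin{lemma}\label{lem:greedy}
Fix an integer $D\ge1$ and numbers $q>D$, $0<\kappa<q-D$ and $\Gamma\ge1$. There are $\delta_0>0$ and $C<\infty$ with the following property. Let $(r_u)_{u\in\Z^D}$ be non-negative integer random variables such that, for some $\delta\le\delta_0$,
\[
\PP(r_{u_1}\ge k,\dots,r_{u_N}\ge k)\le(\delta k^{-q})^N
\]
for all $k\ge1$ and all distinct $u_1,\dots,u_N$. Fix $u_0\in\Z^D$ and $L\ge1$. Then the probability that some finite sequence of distinct points $u_1,u_2,\dots$ satisfies
\[
S:=\sum_{i\ge1}r_{u_i}\ge L\qquad\text{and}\qquad\sum_{i\ge1}|u_i-u_{i-1}|\le\Gamma S
\]
is at most $C\delta L^{-\kappa}$.
\end{lemma}

\begin{proof}
Given such a sequence, let $2^b\le S<2^{b+1}$. Since $\sum_{a\ge0}(a+1)^{-2}<2$, there is $0\le a\le b$ such that the points with $2^a\le r_u<2^{a+1}$ contribute at least $S/(2(a+1)^2)$. There are then at least
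\[
N:=\Bigl\lceil\frac{2^{b-a}}{4(a+1)^2}\Bigr\rceil
\]
of them. The first $N$ form a tour from $u_0$ of length at most $\Lambda:=\Gamma2^{b+1}$. The number of such tours is at most
\[
e^N\Bigl(\sum_{u\in\Z^D}e^{-N|u|/\Lambda}\Bigr)^N\le\bigl(C(1+\Lambda/N)^D\bigr)^N\le\bigl(C2^{aD}(a+1)^{2D}\bigr)^N .
\]
Fix $\kappa<\kappa'<q-D$. For given $a$ and $b$, the probability is therefore at most $(C\delta2^{-a\kappa'})^N$. If $C\delta_0\le1/2$, this is at most
\[
2C\delta\,2^{-a\kappa'}2^{-N}\le C'\delta\,2^{-a\kappa'}N^{-\kappa'}\le C''\delta\,2^{-b\kappa'}(b+1)^{2\kappa'} .
\]
Sum over $0\le a\le b$ and over all $b$ with $2^{b+1}>L$.
\end{proof}

\end{document}
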